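\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\title{Convergence of Diagonal Averages by Summing over Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
We give a short and elementary proof of this result of Tao \cite{Tao}:
\begin{theorem}[Main Theorem]
Suppose that $l\geq 1$, that $T_1,\ldots,T_l$ are commuting invertible transformations preserving the measure of a probability space $(X,\mathcal{B},\mu)$, and that $f_1,\ldots,f_l\in L^\infty(\mu)$. Then the sequence
\[A_N(f_1,\ldots,f_l):=\frac{1}{N}\sum_{n=1}^N f_1(T_1^nx)\cdots f_l(T_l^nx)\]
has a limit in the norm of $L^2(\mu)$.
\label{tao}
\end{theorem}

For $l=1$ this is von Neumann's theorem. Before Tao's work it was also known for $l=2$, by Conze and Lesigne \cite{CL}, and for powers of one transformation, by Host and Kra \cite{HK} and Ziegler \cite{Ziegler}. Tao's proof is finitary, and Towsner \cite{Towsner} gave an infinitary version using Loeb measures. Austin \cite{Austin} and Host \cite{Host} found proofs which pass to a well-chosen extension of the system.

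The shortest earlier proofs we know are that of Walsh \cite{Walsh}, which also covers polynomial averages in nilpotent groups, and its reworkings by Tao \cite{TaoBlog}, Austin \cite{AustinCouplings}, and Liu \cite{Liu}. They rest on Walsh's observation that when $f_l$ is a ``dual function'', an average of $l$ functions is nearly a mixture of averages of $l-1$ functions. Two obstacles then remain. First, $f_l$ need not be a dual function, so one has to decompose it, by the Hahn--Banach theorem, by projecting onto a space of limits of dual functions, or by an energy decrement. Second, the inductive hypothesis has to apply to longer and longer mixtures, and this is arranged through metastability, nonstandard analysis, couplings, or weak limits of measures.

We keep Walsh's observation (Lemma \ref{reduce} below) and avoid both obstacles by changing the statement proved by induction. We show that the oscillations of $A_N$ at $J$ separated scales add up to $O(J^{1-2^{-l}})$. One application of the Cauchy--Schwarz inequality to this sum replaces $f_l$ by dual functions, so nothing has to be decomposed. A uniform bound on a sum of norms passes to mixtures by the triangle inequality, so no auxiliary space or compactness argument is needed. The induction involves only finite sums of functions on $X$, and it does not use any ergodic theorem.

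Besides Walsh's observation, two ideas are borrowed. Pairing a function with a sum of nearly orthogonal functions is a step in the proof of the decomposition theorem of Gowers \cite{Gowers} on which Walsh relies; here it is applied directly to the averages. Bounds sublinear in the number of scales were proved for multilinear singular integrals by Tao \cite{TaoHilbert}, by Zorin-Kranich \cite{ZK}, who combines Gowers's theorem with induction on the number of functions, and, with a power saving, by Durcik, Kova\v{c}, and Thiele \cite{DKT}. For the averages $A_N$ themselves, jumps at distant scales were studied by Towsner \cite{TowsnerJumps}, and van Doorn, Durcik, Roos, Slav\'{\i}kov\'a, and Thiele \cite{DDRST} recently obtained variation estimates stronger than our bound, by a much longer argument in harmonic analysis.

The proof occupies Sections 2--4. Section 5 records a quantitative consequence.

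\section{From Convergence to an Inequality}
We write $Tf$ for $f\circ T$, and call a measurable function \emph{$1$-bounded} if it takes values in $[-1,1]$. Relations between functions are understood almost everywhere. It will be convenient to treat the difference of two averages as a single average with signed coefficients.

\begin{definition}
A \emph{weight} is a finitely supported function $w:\mathbb{Z}\rightarrow\mathbb{R}$ with $\sum_n|w(n)|\leq 1$. For a weight $w$ and $l\geq 0$, set
\[A_w(f_1,\ldots,f_l):=\sum_n w(n)\prod_{i\leq l}T_i^nf_i.\]
\end{definition}
When $l=0$ the product is empty, and $A_w$ is the constant $\sum_n w(n)$.

\begin{definition}
A weight $w$ is \emph{$\delta$-invariant over} a weight $v$ if
\[\sum_n|w(n+m)-w(n)|\leq\delta\quad\text{whenever }v(m)\neq 0.\]
A sequence of weights $w_1,\ldots,w_J$ is \emph{separated} if $\sum_n w_k(n)=0$ for each $k$, and $w_k$ is $1/k$-invariant over $w_j$ whenever $j<k$.
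\end{definition}

The example we need is
\[w_{M,N}:=\frac{1}{2N}\chi_{[1,N]}-\frac{1}{2M}\chi_{[1,M]},\qquad\text{for which}\qquad A_{w_{M,N}}=\frac{A_N-A_M}{2}.\]

\begin{lemma}
Let $M_k<N_k$ be positive integers for $k\leq J$, with $M_k\geq 2kN_{k-1}$ for $k\geq 2$. Then the weights $w_k:=w_{M_k,N_k}$ form a separated sequence.
\label{sep}
\end{lemma}
\begin{proof}
Each $w_k$ is a weight with sum $0$. If $j<k$ and $w_j(m)\neq 0$ then $1\leq m\leq N_{k-1}$. Translation by $m$ changes the characteristic function of an interval at no more than $2m$ points, so
\[\sum_n|w_k(n+m)-w_k(n)|\leq\frac{m}{N_k}+\frac{m}{M_k}\leq\frac{2N_{k-1}}{M_k}\leq\frac{1}{k}.\qedhere\]
\end{proof}

Here is the statement that we will prove by induction on $l$.

\begin{lemma}
Let $l\geq 0$ and let $w_1,\ldots,w_J$ be separated. For all $1$-bounded $f_1,\ldots,f_l$,
\[\sum_{k=1}^J\|A_{w_k}(f_1,\ldots,f_l)\|_{L^1}\leq 3J^{1-2^{-l}}.\]
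\label{main}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tao} from Lemma \ref{main}]
By multilinearity we may take the $f_i$ to be $1$-bounded. Write $A_N$ for $A_N(f_1,\ldots,f_l)$. Since $\|A_N-A_M\|_{L^2}^2\leq 2\|A_N-A_M\|_{L^1}$, it is enough to show that this sequence is Cauchy in $L^1$. If it is not, there is an $\epsilon>0$ such that $\|A_N-A_M\|_{L^1}\geq 2\epsilon$ for pairs $M<N$ with $M$ arbitrarily large. For any $J$, we can successively choose $J$ such pairs satisfying the hypothesis of Lemma \ref{sep}. Lemma \ref{main} then gives $\epsilon J\leq 3J^{1-2^{-l}}$, which is false for large $J$.
\end{proof}

\section{Dual Functions}
Throughout this section, fix $l\geq 1$ and a tuple $\vec f=(f_1,\ldots,f_{l-1})$ of $1$-bounded functions. We consider the adjoint of the linear map $h\mapsto A_w(\vec f,h)$.

\begin{definition}
The \emph{dual function} of a weight $w$ and a $1$-bounded function $g$ is
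\[D_wg:=\sum_n w(n)\,T_l^{-n}\Big(g\prod_{i<l}T_i^nf_i\Big).\]
\end{definition}

\begin{lemma}
$D_wg$ is $1$-bounded, and for every $h\in L^\infty(\mu)$,
\[\int g\,A_w(\vec f,h)\,d\mu=\int h\,D_wg\,d\mu.\]
\label{dual}
\end{lemma}
\begin{proof}
The bound holds because $\sum_n|w(n)|\leq 1$. For the identity, expand the left side as a sum over $n$ and compose the $n$-th integrand with $T_l^{-n}$, which preserves $\mu$.
\end{proof}

The next lemma is Walsh's observation: a dual function at a long scale, placed in an average at a short scale, merges with the other $l-1$ functions. For $n\in\mathbb{Z}$ and $i<l$, define the $1$-bounded functions
\[f_i^{[n]}:=f_i\cdot T_l^{-n}T_i^nf_i,\qquad\text{and set}\qquad\vec f^{\,[n]}:=(f_1^{[n]},\ldots,f_{l-1}^{[n]}).\]

\begin{lemma}
If $w$ is $\delta$-invariant over $v$ and $g$ is $1$-bounded, then
\[|A_v(\vec f,D_wg)|\leq\delta+\sum_n|w(n)|\,|A_v(\vec f^{\,[n]})|.\]
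\label{reduce}
\end{lemma}
\begin{proof}
Apply $T_l^m$ to the definition of $D_wg$ and replace the index $n$ by $n+m$:
\[T_l^mD_wg=\sum_n w(n+m)\,T_l^{-n}\Big(g\prod_{i<l}T_i^{n+m}f_i\Big).\]
Multiply by $v(m)\prod_{i<l}T_i^mf_i$ and sum over $m$. Since the transformations commute, the result is
\[A_v(\vec f,D_wg)=\sum_m\sum_n v(m)\,w(n+m)\,(T_l^{-n}g)\prod_{i<l}T_i^mf_i^{[n]}.\]
Replacing $w(n+m)$ by $w(n)$ changes the right side by at most $\sum_m|v(m)|\delta\leq\delta$, and turns it into
\[\sum_n w(n)\,(T_l^{-n}g)\,A_v(\vec f^{\,[n]}).\]
As $|T_l^{-n}g|\leq 1$, the lemma follows.
\end{proof}

The case $l=1$ shows how this will be used. There $A_v(\vec f^{\,[n]})=0$ whenever $v$ has sum $0$, so the two lemmas say that dual functions at separated scales are nearly orthogonal. As in Bessel's inequality, the single function $f_1$ cannot correlate with many of them, and this is the mean ergodic theorem. For larger $l$, the inductive hypothesis will show that the dual functions are nearly orthogonal on average, which is enough.

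\section{Induction on the Number of Functions}
\begin{proof}[Proof of Lemma \ref{main}]
For $l=0$ the left side vanishes, since each $w_k$ has sum $0$. Let $l\geq 1$, and assume the lemma for $T_1,\ldots,T_{l-1}$ and all tuples of $l-1$ functions which are $1$-bounded. Write $\vec f=(f_1,\ldots,f_{l-1})$, and let $S$ be the sum to be estimated.

Let $g_k$ be the sign of $A_{w_k}(\vec f,f_l)$, and let $u_k:=D_{w_k}g_k$. By Lemma \ref{dual}, each $u_k$ is $1$-bounded and
\[S=\sum_{k=1}^J\int g_k\,A_{w_k}(\vec f,f_l)\,d\mu=\int f_l\sum_{k=1}^Ju_k\,d\mu.\]
The Cauchy--Schwarz inequality therefore gives
\begin{equation}
S^2\leq\int\Big(\sum_{k=1}^Ju_k\Big)^2d\mu\leq J+2\sum_{k=1}^J\sum_{j<k}\int u_ju_k\,d\mu.
\label{cs}
\end{equation}
When $j<k$, Lemma \ref{dual} followed by Lemma \ref{reduce} shows that
\[\int u_ju_k\,d\mu=\int g_j\,A_{w_j}(\vec f,u_k)\,d\mu\leq\frac{1}{k}+\sum_n|w_k(n)|\,\|A_{w_j}(\vec f^{\,[n]})\|_{L^1}.\]
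Now fix $k$ and sum over $j$. The tuple $\vec f^{\,[n]}$ does not depend on $j$, so the inductive hypothesis applies for each $n$ separately:
\[\sum_{j<k}\int u_ju_k\,d\mu\leq 1+\sum_n|w_k(n)|\sum_{j=1}^J\|A_{w_j}(\vec f^{\,[n]})\|_{L^1}\leq 1+3J^{1-2^{1-l}}.\]
Substituting this into (\ref{cs}), and using $2-2^{1-l}\geq 1$, we obtain
\[S^2\leq 3J+6J^{2-2^{1-l}}\leq 9J^{2-2^{1-l}}.\]
Hence $S\leq 3J^{1-2^{-l}}$.
\end{proof}

This completes the proof of Theorem \ref{tao}.

\section{Counting Fluctuations}
Avigad and Rute \cite{AR} asked whether the number of fluctuations of a given size in Theorem \ref{tao} can be bounded independently of the system. This was answered in \cite{DDRST}. Lemma \ref{main} gives an elementary answer, with a weaker bound.

\begin{theorem}
Let $f_1,\ldots,f_l$ be $1$-bounded, write $A_N$ for $A_N(f_1,\ldots,f_l)$, and let $0<\epsilon<1$. Suppose that $M_1<N_1\leq M_2<\cdots\leq M_K<N_K$ and that $\|A_{N_k}-A_{M_k}\|_{L^1}\geq 2\epsilon$ for every $k$. Then $K<rJ$, where
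\[J:=1+\big\lfloor(3/\epsilon)^{2^l}\big\rfloor,\qquad r:=1+\big\lceil\epsilon^{-1}\log(2J)\big\rceil.\]
\end{theorem}
\begin{proof}
We have $\epsilon\leq\sum_n|w_{M_k,N_k}(n)|=1-M_k/N_k$, so $N_k\geq e^\epsilon M_k$. Consequently $M_{k+r}\geq e^{(r-1)\epsilon}N_k\geq 2JN_k$ whenever $k+r\leq K$. If $K\geq rJ$, the pairs with indices $r,2r,\ldots,Jr$ satisfy the hypothesis of Lemma \ref{sep}. Then Lemma \ref{main} gives $\epsilon J\leq 3J^{1-2^{-l}}$, contrary to the choice of $J$.
\end{proof}
Since $\|A_N-A_M\|_{L^2}^2\leq 2\|A_N-A_M\|_{L^1}$, the same bound holds for fluctuations of size $2\sqrt{\epsilon}$ in the $L^2$ norm.

\end{document}
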